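# Identities of double Lie algebras and the Nichols protoperad

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all identities of double Lie algebras. Arbitrary double Lie algebras satisfy only the consequences of their axioms. Finite-dimensional ones satisfy more: their identities on $n$ strands are exactly the relations of the Nichols algebra of transpositions in $\mathfrak S_n$. In particular, every constant antisymmetric solution of the associative Yang–Baxter equation gives a representation of this Nichols algebra. We deduce that all the Nichols relations follow from the three-term relation once wheels are allowed. We also obtain an Engel theorem for double Lie algebras, and show that the necklace bracket of every finite-dimensional double Poisson algebra vanishes.

## Introduction

This paper compares the protoperad $\mathcal{DL}ie$ with the algebras that it encodes. A *double Lie algebra* is a vector space $V$ with an operator $r=\{\!\{-,-\}\!\}$ on $V\otimes V$ such that
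$$r_{21}=-r_{12},\qquad r_{12}r_{23}+r_{23}r_{31}+r_{31}r_{12}=0. \tag{1}$$
These are the axioms for the bracket of a double Poisson algebra, Van den Bergh's noncommutative version of a Poisson algebra [VdB08]. Leray introduced protoperads to study them, and proved that the properads of double Lie and double Poisson algebras are Koszul [LerI, LerII].

Our motivation is a question which does not arise for operads. An operad acts faithfully on its free algebras. If it is finitely generated and weight graded, their finite-dimensional nilpotent quotients already separate its elements. A properad has no free algebras in general. Which composites of the double bracket vanish on all double Lie algebras? Which vanish on all finite-dimensional ones? The second class consists of the constant antisymmetric matrix solutions of the associative Yang–Baxter equation, which define quadratic double Poisson brackets on free algebras [Agu01, Sch09, ORS13].

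The answer involves an algebra from Schubert calculus. Consider the surjections
$$\mathcal Y_n\twoheadrightarrow \mathcal E_n\twoheadrightarrow \mathcal B_n .$$
The algebra $\mathcal Y_n$ has generators $x_{ij}$ subject to (1) and to commutation of generators with disjoint indices. Its connected part is $\mathcal{DL}ie(n)$. Adding $x_{ij}^2=0$ gives the Fomin–Kirillov algebra $\mathcal E_n$ [FK99]. Its quotient $\mathcal B_n$ is the Nichols algebra of transpositions [MS00, Baz06]. The relations of $\mathcal B_n$ are defined implicitly, as the radical of a pairing. In characteristic zero, $\mathcal B_n$ is finite-dimensional for $n\le5$, and it was recently shown to be infinite-dimensional for $n\ge 6$ [AAHLRV26].

| | All double Lie algebras | Finite-dimensional ones |
|---|---|---|
| Algebra generated by the $r_{ij}$ | $\mathcal Y_n$ | $\mathcal B_n$ |
| Dimension for $n=2,3,4,5$ (characteristic $0$) | infinite | $2,\ 12,\ 576,\ 8294400$ |
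| Identities are tested on | a symplectic free algebra | powers of a 2-dimensional algebra |

The principal results are the following.

**Theorem** (see Thm. 3.3, Thm. 4.4, Thm. 5.2). *Let $k$ be any field.*

1. *The properad of double Lie algebras acts faithfully on some double Lie algebra.*
2. *Let $B$ be an associative algebra and let $r\in B\otimes B$ satisfy (1). Then $x_{ij}\mapsto r_{ij}$ defines a morphism of algebras $\mathcal B_n\to B^{\otimes n}$.*
3. *A polynomial in the $x_{ij}$ vanishes on every finite-dimensional double Lie algebra if and only if it vanishes in $\mathcal B_n$.*

Bazlov, following Majid, realized the divided difference operators through $\mathcal B_n$ [Baz06]. These operators come from one particular solution of (1), and part 2 says that every solution behaves in this way. For finite-dimensional double Lie algebras in general, the closest earlier result that we know is the theorem of Goncharov and Kolesnikov that none of them is simple [GK18]. A precedent for hidden identities is Vogel's discovery of Jacobi diagrams which semisimple Lie superalgebras do not detect [Vog11]. In our setting the whole kernel can be identified.

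It was conjectured that $\mathcal E_n=\mathcal B_n$ (see [MS00, Baz06]). We do not address that equality, and we give no minimal set of generators for the identities. We prove instead that $\mathcal B_n$ is determined by the quadratic relations (1) in a larger, wheeled, setting.

**Section 1 – Walls and Nichols algebras.** We recall the algebras $\mathcal Y_n$ and $\mathcal B_n$, and the relation of the first one with $\mathcal{DL}ie$.

**Section 2 – A product on double Lie algebras.** We put a double bracket on the tensor product of two double Lie algebras.

**Section 3 – Arbitrary double Lie algebras.** We prove part 1 and its analogue for double Poisson algebras.

**Section 4 – A Taylor formula.** When $r$ is a finite sum of tensors, we reconstruct an operation from its twisted derivatives along one strand. This is the key step, and it gives part 2.

**Section 5 – The Nichols protoperad.** We prove part 3 and compute the kernel of the map to the wheeled closure.

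**Section 6 – Nilpotency and double Poisson algebras.** We give two applications.

**Theorem** (see Thm. 6.1, Thm. 6.3). *For a finite-dimensional double Lie algebra $V$ in characteristic zero, the $r_{ij}$ generate a nilpotent algebra of operators on $V^{\otimes n}$. In a finite-dimensional double Poisson algebra, the product of the two tensor factors of $\{\!\{a,b\}\!\}$ is always zero.*

## Notation

The ground field $k$ is arbitrary unless otherwise stated. For an operator $r$ on $V\otimes V$ and $i\neq j$, we denote by $r_{ij}$ the operator on $V^{\otimes n}$ whose first slot is the factor $i$ and whose second slot is the factor $j$. We define $r_{ij}\in B^{\otimes n}$ in the same way for $r\in B\otimes B$. Here $B$ is a unital algebra, and we adjoin a unit if necessary.

We denote by $P_\sigma$ the permutation operator of $\sigma\in\mathfrak S_n$, so that $P_\sigma r_{ij}P_\sigma^{-1}=r_{\sigma(i)\sigma(j)}$. The transposition of $i$ and $j$ is $s_{ij}$, and $P_{ij}=P_{s_{ij}}$.

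## 1. Walls and Nichols algebras

### 1.1. Recollections on $\mathcal{DL}ie$

Let $T_n$ be the free algebra on generators $x_{ij}$, $1\le i<j\le n$, of degree one. We put $x_{ji}=-x_{ij}$, and let $\mathfrak S_n$ act by $\sigma(x_{ij})=x_{\sigma(i)\sigma(j)}$.

**Definition 1.1** (The algebra $\mathcal Y_n$). The algebra $\mathcal Y_n$ is the quotient of $T_n$ by the relations
$$x_{ij}x_{lm}=x_{lm}x_{ij},\qquad x_{ij}x_{jl}+x_{jl}x_{li}+x_{li}x_{ij}=0,$$
where different letters denote different indices.

A double Lie algebra $V$ gives a morphism $\rho_V:T_n\to\operatorname{End}(V^{\otimes n})$, $x_{ij}\mapsto r_{ij}$, which factors through $\mathcal Y_n$.

**Definition 1.2** (Operation). An *operation on $n$ strands* is a sum $u=\sum_{\sigma\in\mathfrak S_n}u_\sigma\sigma$ with $u_\sigma\in T_n$. It *vanishes on $V$* if $\sum_\sigma\rho_V(u_\sigma)P_\sigma=0$.

Every linear combination of composites of brackets and permutations has this form.

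**Remark 1.3.** In the language of [LerI], a monomial modulo the commutation relations is a wall whose bricks have two elements. It is connected when its pairs $\{i,j\}$ form a connected graph on $\{1,\dots,n\}$. The relations of $\mathcal Y_n$ preserve the connected components of this graph. Hence $\mathcal{DL}ie(n)$ is the direct summand of $\mathcal Y_n$ spanned by connected monomials. The properad $\operatorname{Ind}\mathcal{DL}ie$ has components $\mathcal{DL}ie(n)\otimes k[\mathfrak S_n]$, and the prop that it generates has components $\mathcal Y_n\otimes k[\mathfrak S_n]$.

### 1.2. The Nichols algebra

For $i<j$, let $\partial_{ij}:T_n\to T_n$ be the linear map which sends $x_{ij}$ to $1$, kills $1$ and the other generators, and satisfies
$$\partial_{ij}(vw)=\partial_{ij}(v)\,s_{ij}(w)+v\,\partial_{ij}(w).$$
For a monomial $u$ in the generators, this means
$$\partial_{ij}u=\sum_{u=v\,x_{ij}\,w}v\,s_{ij}(w). \tag{2}$$

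**Definition 1.4** (Nichols algebra – [MS00], [Baz06, Sect. 3–4]). Let $I_n$ be the space of $u\in T_n$ such that $u$ and all its iterated derivatives $\partial_{i_1j_1}\cdots\partial_{i_dj_d}u$ have zero constant term. This is a graded ideal, stable under the $\partial_{ij}$. The *Nichols algebra* is $\mathcal B_n=T_n/I_n$.

For example, $\partial_{12}(x_{12}^2)=x_{21}+x_{12}=0$, so $x_{12}^2\in I_2$.

**Lemma 1.5.** *Let $\varepsilon_n:T_n\to T_{n-1}$ be the morphism which kills the $x_{in}$ and fixes the other generators. Then $\varepsilon_n(I_n)\subset I_{n-1}$.*

*Proof.* The map $\varepsilon_n$ preserves constant terms. For $i<j<n$ it commutes with $s_{ij}$, and therefore with $\partial_{ij}$. ∎

## 2. A product on double Lie algebras

The following construction is modelled on the coproduct of Fomin and Procesi on $\mathcal E_n\rtimes\mathfrak S_n$ [FP00].

**Definition/Proposition 2.1** (The product $*$). Let $(V,r)$ and $(V',r')$ be double Lie algebras. Identify $(V\otimes V')^{\otimes n}$ with $V^{\otimes n}\otimes V'^{\otimes n}$. Then
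$$R_{12}=r_{12}\otimes1+P_{12}\otimes r'_{12}$$
is a double Lie bracket on $V\otimes V'$. We denote this double Lie algebra by $V*V'$.

*Proof.* Antisymmetry is clear. Expand $R_{12}R_{23}+R_{23}R_{31}+R_{31}R_{12}$. The terms without $r'$ cancel by (1) for $r$. The terms quadratic in $r'$ cancel by (1) for $r'$, because $P_{12}P_{23}=P_{23}P_{31}=P_{31}P_{12}$. Among the remaining terms, the coefficient of $r'_{12}$ is
$$P_{12}r_{23}+r_{31}P_{12}=(r_{13}+r_{31})P_{12}=0.$$
The coefficients of $r'_{23}$ and $r'_{31}$ vanish by cyclic symmetry. ∎

**Lemma 2.2.** *Let $U$ be a vector space of dimension at least $n$, with the zero bracket. An operation $\sum u_\sigma\sigma$ on $n$ strands vanishes on $V*U$ if and only if $\rho_V(u_\sigma)=0$ for all $\sigma$.*

*Proof.* The operation acts by $\sum_\sigma\rho_V(u_\sigma)P_\sigma\otimes P_\sigma$, and the $P_\sigma$ are linearly independent on $U^{\otimes n}$. ∎

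**Example 2.3** (The algebra $W$). Let $W$ have basis $e_0,e_1$. Define operators $d$ and $f$ by
$$de_1=e_0,\quad de_0=0,\qquad fe_0=e_0,\quad fe_1=0,$$
and put $r'=d\otimes f-f\otimes d$. Since $fd=d$, $f^2=f$ and $df=d^2=0$, we have
$$r'_{12}r'_{23}=d\otimes d\otimes f-d\otimes f\otimes d .$$
The cyclic sum of this tensor is zero, so $W$ is a double Lie algebra. Up to sign, it is the example $L_2^*$ of [GK18].

We shall use two properties of $W$. The operator $r'$ lowers the degree by one for the grading $\deg e_i=i$. The operators $r'_{ij}$, $i<j$, on $W^{\otimes n}$ are linearly independent, because $1,d,f$ are.

## 3. Arbitrary double Lie algebras

In this section, we show that the axioms imply all identities when the dimension is unrestricted.

**Definition 3.1** (Monotone monomial). A monomial $x_{i_1j_1}\cdots x_{i_dj_d}$ with $i_t<j_t$ for all $t$ is *monotone* if $j_1\le\dots\le j_d$.

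**Lemma 3.2.** *The monotone monomials span $\mathcal Y_n$.*

*Proof.* Let $F$ be the subalgebra generated by the $x_{in}$, and let $Y'$ be the image of $\mathcal Y_{n-1}$. For distinct $i,j,l<n$, we have
$$x_{ln}x_{ij}=x_{ij}x_{ln},\qquad x_{in}x_{ij}=x_{ij}x_{jn}-x_{jn}x_{in}.$$
Induction on the length of a word in $F$ gives $Fx_{ij}\subset Y'F$. So $Y'F$ is a right ideal containing $1$, and $\mathcal Y_n=Y'F$. We conclude by induction on $n$. ∎

Let $A=k\langle p_1,q_1,p_2,q_2,\dots\rangle$. Put $\omega(p_d,q_d)=-\omega(q_d,p_d)=1$, and $\omega=0$ on all other pairs of letters. Van den Bergh's double Poisson bracket [VdB08, Thm. 6.3.1] is given on words by
$$r(a\otimes b)=\sum_{a=a'ya'',\ b=b'zb''}\omega(y,z)\;b'a''\otimes a'b'',$$
where $y$ and $z$ are letters.

**Theorem 3.3.** *The representation $\rho_A$ of $\mathcal Y_n$ is faithful for every $n$. Hence, if $U$ is infinite-dimensional with zero bracket, the prop and the properad of double Lie algebras act faithfully on $A*U$.*

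*Proof.* To each monotone monomial $m$, we attach a tensor of words $t(m)\in A^{\otimes n}$. Put $t(1)=1\otimes\dots\otimes1$. Suppose that $m=m'x_{ij}$ has degree $d$ and that $t(m')=z_1\otimes\dots\otimes z_n$. We obtain $t(m)$ by replacing $z_i$ by $z_jp_dz_i$ and $z_j$ by $q_d$.

By monotonicity, the factors of $t(m)$ in positions greater than $j$ equal $1$. The letter $p_d$ occurs only once, in position $i$. Therefore
$$r_{ij}\,t(m)=t(m'),\qquad r_{i'j'}\,t(m)=0\ \text{ if } i'<j',\ j'\ge j,\ (i',j')\neq(i,j). \tag{3}$$
In particular, $\rho_A(m)t(m)=1\otimes\dots\otimes1$.

Consider a nontrivial combination of monotone monomials which acts by zero. We may assume that it is homogeneous, of degree $d$, because $r$ lowers the total length of words by two. Among the monomials which occur, choose $m$ whose sequence $(j_d,\dots,j_1)$ is lexicographically minimal.

Let $\tilde m\ne m$ be another monomial which occurs. At the last position where they differ, let $x_{ij}$ be the letter of $m$ and $x_{i'j'}$ the letter of $\tilde m$. Minimality gives $j'\ge j$. By (3), the common final letters undo the last steps in the construction of $t(m)$, and $r_{i'j'}$ then kills the result. So $\rho_A(\tilde m)t(m)=0$.

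Evaluating the combination on $t(m)$ shows that the coefficient of $m$ is zero, a contradiction. We conclude by Lemmas 3.2 and 2.2. ∎

**Example 3.4.** We have $r^2(q_1p_2p_1\otimes q_2)=r(p_1\otimes q_1)=1\otimes1$. So $r^2\neq0$ on $A$.

Recall that a *double Poisson algebra* is an associative algebra, not necessarily unital, with a double Lie bracket such that
$$\{\!\{a,bc\}\!\}=\{\!\{a,b\}\!\}\,c+b\,\{\!\{a,c\}\!\},$$
where $b(u\otimes v)c=bu\otimes vc$.

**Corollary 3.5.** *The properad $\mathcal{DP}ois$ acts faithfully on some double Poisson algebra.*

*Proof.* Let $V=A*U$ as above. Its bracket extends by the Leibniz rule to a double Poisson bracket on the tensor algebra $T(V)$. Indeed, the Jacobiator is a derivation in each argument [VdB08, Sect. 2.3], and it vanishes on generators.

The Leibniz rule moves all brackets before all products (this is the distributive law of [LerII]). So an element of $\mathcal{DP}ois$ with $n$ inputs and $m$ outputs is a sum of terms $\mu_{n_1,\dots,n_m}\circ u_{n_1,\dots,n_m}$. Here $u_{n_1,\dots,n_m}\in\mathcal Y_n\otimes k[\mathfrak S_n]$, and $\mu_{n_1,\dots,n_m}$ multiplies consecutive blocks of the indicated sizes.

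On $V^{\otimes n}$, the maps $\mu_{n_1,\dots,n_m}$ are injective and take values in distinct summands of $T(V)^{\otimes m}$. If the element acts by zero, each $u_{n_1,\dots,n_m}$ therefore vanishes on $V$, and is zero by Theorem 3.3. ∎

## 4. A Taylor formula

Throughout this section, $B$ is an associative algebra, and $r=\sum_pa_p\otimes b_p\in B\otimes B$ satisfies (1). We denote by $\rho:T_n\to B^{\otimes n}$ the morphism $x_{ij}\mapsto r_{ij}$. It factors through $\mathcal Y_n$.

A finite-dimensional double Lie algebra $V$ gives such an element with $B=\operatorname{End}(V)$. An infinite-dimensional one need not, since $\operatorname{End}(V)^{\otimes2}$ is then smaller than $\operatorname{End}(V^{\otimes2})$.

### 4.1. A cyclic identity

The next lemma is related to the cyclic relations of [FK99]. It is also the tensor form of the iterated cyclic cocycle identity of an anti-Frobenius algebra (see [Agu01, ORS13]).

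**Lemma 4.1.** *In the algebra $\mathcal Y_{m+1}$ with indices $0,1,\dots,m$, we have*
$$x_{10}x_{20}\cdots x_{m0}=\sum_{l=1}^m(x_{l+1,l}\cdots x_{m,l})\;x_{l0}\;(x_{1,l}\cdots x_{l-1,l}).$$

*Proof.* The case $m=1$ is trivial. Assume the identity for $m$, put $q=m+1$, and multiply on the right by $x_{q0}$. This element commutes with both products in parentheses, and the three-term relation gives
$$x_{l0}x_{q0}=x_{ql}x_{l0}+x_{q0}x_{lq}.$$
The first summand produces the terms $l\le m$ of the identity for $m+1$. The second one produces
$$x_{q0}\sum_{l=1}^m(x_{l+1,l}\cdots x_{m,l})\,x_{lq}\,(x_{1,l}\cdots x_{l-1,l})=x_{q0}\,x_{1q}\cdots x_{mq},$$
by the induction hypothesis with $q$ in place of $0$. This is the term $l=m+1$. ∎

Apply $\rho$, and write the factor $0$ last. With summation over $p_1,\dots,p_m$ understood, we get
$$
\begin{aligned}
&a_{p_1}\otimes\dots\otimes a_{p_m}\otimes b_{p_1}\cdots b_{p_m}\\
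&\quad=\sum_{l=1}^m a_{p_1}\otimes\dots\otimes\big(b_{p_{l+1}}\cdots b_{p_m}\,a_{p_l}\,b_{p_1}\cdots b_{p_{l-1}}\big)\otimes\dots\otimes a_{p_m}\otimes b_{p_l},
\end{aligned}\tag{4}
$$
where the long factor is in position $l$.

### 4.2. Reconstruction from derivatives

**Definition 4.2** (The operators $K_i$). For $i<n$, let $K_i$ be the linear endomorphism of $B^{\otimes n}$ given by
$$K_i(z_1\otimes\dots\otimes z_n)=\sum_p z_1\otimes\dots\otimes z_i\,a_p\,z_n\otimes\dots\otimes z_{n-1}\otimes b_p ,$$
where $z_ia_pz_n$ is in position $i$.

For $B=\operatorname{End}(V)$, the operator $K_i$ feeds an output of an operation back into one of its inputs. It is therefore not a properadic composition.

**Proposition 4.3** (Taylor formula). *For all $u\in T_n$, we have*
$$\rho(u)=\rho(\varepsilon_nu)\otimes1+\sum_{i=1}^{n-1}K_i\,\rho(\partial_{in}u). \tag{5}$$

*Proof.* We may assume that $u$ is a monomial. If it does not involve the index $n$, all the $\partial_{in}u$ vanish and (5) is clear. Otherwise $\varepsilon_nu=0$, and we write
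$$u=u_0\,x_{i_1n}\,u_1\cdots x_{i_mn}\,u_m$$
with $m\ge1$ and $u_0,\dots,u_m$ monomials in $T_{n-1}$. The indices $i_l$ need not be distinct.

Denote by $(y)_i$ the element $y\in B$ placed in position $i$. Define a linear map $\Phi:B^{\otimes(m+1)}\to B^{\otimes n}$ by
$$\Phi(y_1\otimes\dots\otimes y_m\otimes y_0)=\rho(u_0)\,(y_1)_{i_1}\,\rho(u_1)\cdots(y_m)_{i_m}\,\rho(u_m)\,(y_0)_n .$$
It sends the left-hand side of (4) to $\rho(u)$.

We now compute the image of the $l$-th term on the right. Put $i=i_l$, and write $u=v\,x_{in}\,w$ by cutting at the corresponding letter. Substituting $r=\sum a_p\otimes b_p$ in every letter gives expansions
$$\rho(v)=\sum v_1\otimes\dots\otimes v_n,\qquad\rho(w)=\sum w_1\otimes\dots\otimes w_n,$$
in which $v_n=b_{p_1}\cdots b_{p_{l-1}}$ and $w_n=b_{p_{l+1}}\cdots b_{p_m}$. The image of the $l$-th term under $\Phi$ is then the sum of the tensors with

- $v_jw_j$ in each position $j\neq i,n$;
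- $v_i\,(w_n\,a_{p_l}\,v_n)\,w_i$ in position $i$;
- $b_{p_l}$ in position $n$.

On the other hand, $\rho(v\,s_{in}(w))$ is the sum of the tensors with $v_jw_j$ in each position $j\ne i,n$, with $v_iw_n$ in position $i$, and with $v_nw_i$ in position $n$. So the image of the $l$-th term is $K_i\,\rho(v\,s_{in}(w))$. Summing over $l$ and using (2) gives (5). ∎

**Theorem 4.4.** *The morphism $\rho:T_n\to B^{\otimes n}$ factors through $\mathcal B_n$.*

*Proof.* We show that $\rho(u)=0$ for homogeneous $u\in I_n$, by induction on $n$ and then on the degree. There is nothing to prove for $n=1$ or in degree $0$. In general, $\varepsilon_nu$ lies in $I_{n-1}$ by Lemma 1.5, and each $\partial_{in}u$ is an element of $I_n$ of smaller degree. So the right-hand side of (5) vanishes. ∎

**Example 4.5.** For $u=x_{12}^2$, formula (5) reads $r^2=K_1(r_{21}+r_{12})=0$. Compare with Example 3.4. This first identity is elementary and may be known.

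**Remark 4.6.** The maps $\Phi$ and $K_i$ are composites of the product, the unit, the element $r$ and symmetries. Apart from Lemma 4.1, the proof uses only associativity and the unit axiom. So Proposition 4.3 and Theorem 4.4 hold for an algebra $B$ in any $k$-linear symmetric monoidal category, with $r:\mathbf 1\to B\otimes B$ and $\rho:T_n\to\operatorname{Hom}(\mathbf 1,B^{\otimes n})$.

## 5. The Nichols protoperad

### 5.1. Identities in finite dimension

Let $W_0=k$ with the zero bracket, and let $W_{L+1}=W_L*W$, where $W$ is the algebra of Example 2.3. The double Lie algebra $W_L$ has dimension $2^L$.

**Lemma 5.1.** *If $u\in T_n$ vanishes on $V*W$, then $u$ and all the $\partial_{ij}u$ vanish on $V$.*

*Proof.* Substitute $r_{ij}\otimes1+P_{ij}\otimes r'_{ij}$ for $x_{ij}$ and expand. Since $P_{ij}\rho_V(w)=\rho_V(s_{ij}w)P_{ij}$, formula (2) gives
$$\rho_{V*W}(u)=\rho_V(u)\otimes1+\sum_{i<j}\rho_V(\partial_{ij}u)P_{ij}\otimes r'_{ij}+\cdots .$$
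The omitted terms lower the degree in $W^{\otimes n}$ by at least two. Hence the two displayed components vanish separately. We conclude by the linear independence of the $r'_{ij}$. ∎

**Theorem 5.2.** *Let $u=\sum u_\sigma\sigma$ be an operation on $n$ strands, with all $u_\sigma$ of degree at most $L$. The following are equivalent:*

1. *every $u_\sigma$ vanishes in $\mathcal B_n$;*
2. *$u$ vanishes on every finite-dimensional double Lie algebra;*
3. *$u$ vanishes on $W_L*k^n$, where $k^n$ has the zero bracket.*

*Proof.* The first condition implies the second by Theorem 4.4, and the second implies the third.

Assume the third. By Lemma 2.2, each $u_\sigma$ vanishes on $W_L$. Applying Lemma 5.1 $L$ times, we find that all derivatives of $u_\sigma$ of order between $0$ and $L$ vanish on $W_0$. This means that they have zero constant term. The derivatives of higher order are zero for degree reasons. So $u_\sigma\in I_n$. ∎

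**Definition 5.3** (Nichols protoperad). We denote by $\mathcal N(n)$ the image of $\mathcal{DL}ie(n)$ in $\mathcal B_n$.

The identities of a class of algebras form an ideal. So, by Theorem 5.2, $\mathcal N$ is a quotient protoperad of $\mathcal{DL}ie$, and
$$\operatorname{Ind}\mathcal N\;\cong\;\operatorname{im}\Big(\operatorname{Ind}\mathcal{DL}ie\longrightarrow\prod_{\dim V<\infty}\mathrm{End}_V\Big).$$

**Remark 5.4.** The equality $\mathcal E_n=\mathcal B_n$ holds if and only if all identities of finite-dimensional double Lie algebras on $n$ strands follow from (1) and $r^2=0$. In characteristic zero, this is the case for $n\le5$ (see [MS00, GGI11]).

### 5.2. The wheeled closure

Let $\mathcal{DL}ie^{\circlearrowright}$ be the wheeled prop [MMS09] with one generator $r$ and the relations (1). Its elements are graphs in which directed cycles are allowed.

**Corollary 5.5.** *The image of $\mathcal Y_n\otimes k[\mathfrak S_n]$ in $\mathcal{DL}ie^{\circlearrowright}(n,n)$ is $\mathcal B_n\otimes k[\mathfrak S_n]$. In particular, the properad of double Lie algebras does not embed in its wheeled closure.*

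*Proof.* A wheeled prop is a traced symmetric monoidal category. It therefore embeds fully faithfully in a rigid symmetric monoidal category [JSV96]. If $X$ is the generating object, then $B=X\otimes X^\vee$ is an algebra in that category, and $\operatorname{Hom}(\mathbf 1,B^{\otimes n})=\operatorname{End}(X^{\otimes n})$. By Remark 4.6, the ideal $I_n$ maps to zero.

Conversely, every finite-dimensional double Lie algebra is an algebra over $\mathcal{DL}ie^{\circlearrowright}$. By Theorem 5.2, the kernel is therefore no larger than the image of $I_n\otimes k[\mathfrak S_n]$. It contains $x_{12}^2$, which is nonzero in $\mathcal{DL}ie(2)$ by Example 3.4. ∎

Thus every relation of $\mathcal B_n$, in any degree, follows from antisymmetry and the three-term relation by a computation with wheeled graphs. Iterating (5) carries out this computation explicitly.

## 6. Nilpotency and double Poisson algebras

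### 6.1. An Engel theorem

**Theorem 6.1.** *Let $k$ have characteristic zero, and let $V$ be a finite-dimensional double Lie algebra. For every $n$, the operators $r_{ij}$ are simultaneously strictly upper triangular in some basis of $V^{\otimes n}$.*

*Proof.* Put $D=\sum_pa_p\operatorname{tr}(b_p)\in\operatorname{End}(V)$. By antisymmetry, $\sum_p\operatorname{tr}(a_p)b_p=-D$. Taking the trace of all factors in (4) gives
$$\operatorname{tr}\big((-D)^m\big)=-m\operatorname{tr}\big((-D)^m\big)$$
for all $m\ge1$. So $D$ is nilpotent.

Subtracting the three-term relations for $(1,2,3)$ and $(3,2,1)$ gives
$$[r_{12},r_{23}]+[r_{23},r_{31}]+[r_{31},r_{12}]=0.$$
The partial trace over the third factor kills the middle term and yields $[r,D\otimes1+1\otimes D]=0$. Hence every $\rho_V(v)$ commutes with $(D)_1+\dots+(D)_n$.

For $i<n$, define $c_i:\operatorname{End}(V)^{\otimes n}\to\operatorname{End}(V)$ by
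$$c_i(z_1\otimes\dots\otimes z_n)=z_nz_i\prod_{j\ne i,n}\operatorname{tr}(z_j).$$
This map commutes with the adjoint action of $\operatorname{End}(V)$, and $\operatorname{tr}K_i(z)=\operatorname{tr}(D\,c_i(z))$. For $z=\rho_V(v)$, the operator $c_i(z)$ commutes with the nilpotent operator $D$. So $\operatorname{tr}K_i(z)=0$.

Let $u$ be a monomial of positive degree. After relabelling, we may assume that it involves the index $n$. Then (5) gives $\operatorname{tr}\rho_V(u)=0$. So all elements of the non-unital algebra generated by the $r_{ij}$ have trace zero, and they are therefore all nilpotent. An algebra of nilpotent matrices is strictly upper triangular in a suitable basis. ∎

**Remark 6.2.** By Theorem 5.2, the index of nilpotency is bounded independently of $V$ exactly when $\mathcal B_n$ is finite-dimensional. This happens if and only if $n\le5$ [AAHLRV26].

### 6.2. Finite-dimensional double Poisson algebras

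For a double Poisson algebra $A$ with product $\mu$, put $\{a,b\}=\mu\{\!\{a,b\}\!\}$. This operation induces the necklace Lie bracket on $A/[A,A]$. It also gives the Hamiltonian vector fields of the trace functions on the representation schemes $\mathrm{Rep}_N(A)$ [VdB08]. Double Poisson brackets on algebras of small dimension are studied in [SH26].

**Theorem 6.3.** *If $A$ is a finite-dimensional double Poisson algebra, then $\{a,b\}=0$ for all $a,b\in A$. In particular, every trace function on $\mathrm{Rep}_N(A)$ is a Casimir.*

*Proof.* We use the correspondence between associative products and linear double brackets (see [ORS13]). Let $V=A\oplus kz$. Define $R$ to be zero when one of its arguments is $z$, and put
$$R(a\otimes b)=\{\!\{a,b\}\!\}+ba\otimes z-z\otimes ab\qquad(a,b\in A).$$
This bracket is antisymmetric. Its Jacobiator $J=R_{12}R_{23}+R_{23}R_{31}+R_{31}R_{12}$ vanishes when one of the inputs is $z$, and it has no component in $z\otimes z\otimes z$.

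By cyclic symmetry, it remains to consider three components of $J(a\otimes b\otimes c)$, for $a,b,c\in A$:

- in $A\otimes A\otimes A$, we find the Jacobiator of $A$;
- in $A\otimes A\otimes z$, we find $\{\!\{a,cb\}\!\}-\{\!\{a,c\}\!\}\,b-c\,\{\!\{a,b\}\!\}$;
- in $A\otimes z\otimes z$, we find $(cb)a-c(ba)$.

All three vanish, so $V$ is a finite-dimensional double Lie algebra. By Theorem 4.4, $R^2=0$. The component of $R^2(a\otimes b)$ in $z\otimes A$ is $-z\otimes\{a,b\}$. ∎

**Corollary 6.4.** *Let $k$ have characteristic zero. Let $A$ be a double Poisson algebra up to homotopy, that is, an algebra over the minimal model of $\mathcal{DP}ois$ given by [LerII]. If $H(A)$ has finite total dimension, then its double bracket satisfies all the relations of $\mathcal B_n$, and $\{-,-\}=0$ on $H(A)$.*

*Proof.* The homology $H(A)$ is a graded double Poisson algebra, and it is dualizable as a graded vector space. By Remark 4.6, Theorem 4.4 applies to it. The proof of Theorem 6.3 applies with the Koszul sign rule. ∎

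We have not determined all the identities of finite-dimensional double Poisson algebras which involve the product. Those which involve only the bracket are given by Theorem 5.2, since any double Lie algebra is a double Poisson algebra for the zero product.

## References

[Agu01] M. Aguiar. On the associative analog of Lie bialgebras. *J. Algebra* 244 (2001).

[AAHLRV26] N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher, L. Vendramin. Higher Fomin–Kirillov algebras are infinite-dimensional. arXiv:2610.10144.

[Baz06] Y. Bazlov. Nichols–Woronowicz algebra model for Schubert calculus on Coxeter groups. *J. Algebra* 297 (2006).

[FK99] S. Fomin, A. N. Kirillov. Quadratic algebras, Dunkl elements, and Schubert calculus. In *Advances in Geometry*, Progr. Math. 172, Birkhäuser, 1999.

[FP00] S. Fomin, C. Procesi. Fibered quadratic Hopf algebras related to Schubert calculus. *J. Algebra* 230 (2000).

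[GGI11] G. A. García, A. García Iglesias. Finite-dimensional pointed Hopf algebras over $\mathbb S_4$. *Israel J. Math.* 183 (2011).

[GK18] M. E. Goncharov, P. S. Kolesnikov. Simple finite-dimensional double algebras. *J. Algebra* 500 (2018).

[JSV96] A. Joyal, R. Street, D. Verity. Traced monoidal categories. *Math. Proc. Cambridge Philos. Soc.* 119 (1996).

[LerI] J. Leray. Protoperads I: combinatorics and definitions. arXiv preprint, 2019.

[LerII] J. Leray. Protoperads II: Koszul duality. arXiv:1901.05654.

[MMS09] M. Markl, S. Merkulov, S. Shadrin. Wheeled PROPs, graph complexes and the master equation. *J. Pure Appl. Algebra* 213 (2009).

[MS00] A. Milinski, H.-J. Schneider. Pointed indecomposable Hopf algebras over Coxeter groups. In *New Trends in Hopf Algebra Theory*, Contemp. Math. 267, 2000.

[ORS13] A. Odesskii, V. Rubtsov, V. Sokolov. Double Poisson brackets on free associative algebras. Contemp. Math. 592, 2013.

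[Sch09] T. Schedler. Poisson algebras and Yang–Baxter equations. Contemp. Math. 482, 2009.

[SH26] G. I. Sharygin, A. Hernandez Rodriguez. Double Poisson brackets on low dimensional algebras. arXiv:2601.14452.

[VdB08] M. Van den Bergh. Double Poisson algebras. *Trans. Amer. Math. Soc.* 360 (2008).

[Vog11] P. Vogel. Algebraic structures on modules of diagrams. *J. Pure Appl. Algebra* 215 (2011).
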